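\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\ad}{\mathrm{ad}}

\title[The Maurer-Cartan Structure Equation from a Single Jacobiator]{The Maurer-Cartan Structure Equation\\ from a Single Jacobiator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yudilevich's theorem on the realization problem for Lie algebroids: with or without the Jacobi identity, the radial part of the Maurer-Cartan structure equation has a unique normalized solution, and the Maurer-Cartan 2-form of that solution is an integral of the Jacobiator. Once the 2-form is written as a bracket, the relation between the two is the definition of the Jacobiator with two of its three terms equal to zero. The argument covers Lie algebras and Poisson structures as well.
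\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The Realization Problem}

A Lie group is locally determined by its Maurer-Cartan form, a coframe $\phi$ with values in the Lie algebra for which
\[
 \MC_\phi:=d\phi+\tfrac12[\phi,\phi]
\]
vanishes. The \emph{realization problem} asks for such a coframe when only the bracket is given. For a Lie algebroid $A$, the unknown is a form along the fibers of $A$, defined near the zero section, and finding it is the first step in integrating $A$ locally \cite{CMS}.

Yudilevich \cite[Theorems 3.3 and 3.5]{Y} studied the problem for brackets that need not satisfy the Jacobi identity. His result has two parts.
\begin{itemize}
 \item Step 1 (Theorem \ref{thm:step1}): the radial part of the equation $\MC_\phi=0$ always has exactly one normalized solution, given by an integral formula.
 \item Step 2 (Theorem \ref{thm:step2}): for this solution, $\MC_\phi$ is an integral of the Jacobiator $\Jac$, and $\Jac$ is a derivative of $\MC_\phi$. Thus one vanishes exactly when the other does.
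\end{itemize}
Our purpose is to prove both parts, with all three formulas, by a simpler argument.

\subsection*{The Argument}

Pull $\phi$ back by $(t,a)\mapsto ta$, and attach each component of the resulting form to the corresponding partial derivative:
\[
 T=\partial_t+\xi,\qquad B_b=\partial_b+\eta_b .
\]
The components of the Maurer-Cartan 2-form are the brackets of these objects. Step 1 is the linear equation $[T,B_b]=0$. Once it holds, two terms of the Jacobiator of $T,B_b,B_c$ are zero, and what is left is
\[
 [T,[B_b,B_c]]=-\Jac(\xi,\eta_b,\eta_c).
\]
This is the equation of Step 1 with a new right-hand side, and solving it gives Step 2.

\subsection*{Earlier Proofs}

The only proof of the full statement that we know of is the original one. Its Step 2 computes the covariant exterior derivative of $\MC_\phi$ in two ways. For this it inverts $\phi$, lifts time dependent sections to vector fields, and uses an expansion that is described but not written out. Here that computation is replaced by the four-line proof of Lemma \ref{lem:key}, and $\phi$ need not be invertible. We also write out the existence half of Step 1, including the anchor condition, for which \cite{Y} refers to the Lie algebra case.

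When the Jacobi identity is assumed, there are other ways to solve $\MC_\phi=0$. The most economical that we know is due to Cabrera, M\u{a}rcu\c{t} and Salazar \cite[\S3.2]{CMS}, who obtain $\phi$ as a Lie algebroid morphism from the flow of a section of a pullback algebroid. This rests on the fact that such flows preserve the bracket, which is the Jacobi identity in integrated form. \v{S}evera and \v{S}ira\v{n} \cite[\S\S3--4]{SS} and Shaltut \cite[\S3]{Sh} compute in local trivializations, in graded and Banach settings respectively. Our proof allows a nonzero Jacobiator, and it needs no pullback algebroids, no theory of morphisms, no invariance of the bracket under flows and no identities between structure functions.

\subsection*{Sources of the Ideas}

The theorems, the two-step plan and the radial differential equation come from \cite{Y}. For Lie algebroids and one parameter, Proposition \ref{prop:lift} is due to Crainic and Fernandes \cite[Proposition 1.3]{CF}, and our proof of it is modeled on theirs. That such variations need only an anchor which preserves brackets appears in \cite{J}. The closest precedent for our method is in Brahic and Zhu \cite[\S3 and \S4.1]{BZ}, who build Lie algebroid morphisms on cubes from families of sections $\alpha_i$, and read the equations as saying that the $\partial_i+\alpha_i$ commute. The pullback by $(t,a)\mapsto ta$ is classical and is used in \cite{SS,Y}. What we add is that the reading by commutators survives without the Jacobi identity and gives the exact obstruction, and that existence in Step 1 then follows from one more use of uniqueness.

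The proof of the main result consists of Lemma \ref{lem:key} and Section \ref{sec:algebroid}, with standard background in the appendix. The rest of Section \ref{sec:algebra} and Section \ref{sec:poisson} treat the two companion results of \cite{Y}.

\section{The Maurer-Cartan structure equation of a Lie algebra}
\label{sec:algebra}

Following \cite{Y}, we call a vector space with a skew-symmetric bilinear bracket a \textbf{pre-Lie algebra}. Its \textbf{Jacobiator} is the alternating trilinear map
\[
 \Jac(x,y,z)=[[x,y],z]+[[y,z],x]+[[z,x],y].
\]
Throughout, $I=[0,1]$, and $\partial_b$ is the constant vector field with value $b$.

Let $\mathcal F$ be a pre-Lie algebra of any dimension, and let $\mathcal D$ be a vector space acting on it linearly by commuting derivations. We extend the bracket to $\mathcal D\oplus\mathcal F$ by
\begin{equation}\label{eq:bracket}
 [X+\alpha,Y+\beta]:=X\beta-Y\alpha+[\alpha,\beta]\in\mathcal F .
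\end{equation}
In our applications $\mathcal D$ consists of the constant vector fields on a space of parameters.

\begin{lemma}\label{lem:key}
Let $T=X+\xi$, $B=Y+\beta$ and $C=Z+\kappa$. If $[T,B]=[T,C]=0$, then
\[
 [T,[B,C]]=-\Jac(\xi,\beta,\kappa).
\]
\end{lemma}

\begin{proof}
Applying $X$ to the definition of $[B,C]$ gives $X[B,C]=[X\beta,C]+[B,X\kappa]$, for arbitrary $X,B,C$. This says that the Jacobiator of \eqref{eq:bracket} vanishes whenever one argument lies in $\mathcal D$. By trilinearity and then by the hypothesis,
\[
 \Jac(\xi,\beta,\kappa)=\Jac(T,B,C)=[[B,C],T].\qedhere
\]
\end{proof}

The following special case of the main result shows how the lemma is used.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{Y}}]\label{thm:algebra}
On a finite dimensional pre-Lie algebra $\mathfrak g$, the only form $\phi\in\Omega^1(\mathfrak g;\mathfrak g)$ with $\phi_x(x)=x$ and $(\MC_\phi)_x(x,\cdot)=0$ for all $x$ is
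\begin{equation}\label{eq:algebra1}
 \phi_x(y)=\int_0^1e^{-t\,\ad_x}y\,dt .
\end{equation}
It satisfies
\begin{align}
 (\MC_\phi)_x(y,z)&=-\int_0^1e^{(t-1)\ad_x}\Jac\big(x,\phi_{tx}(ty),\phi_{tx}(tz)\big)\,dt,\label{eq:algebra2}\\
 \Jac(x,y,z)&=-3\,\frac{d}{dt}\Big|_{t=0}(\MC_\phi)_{tx}(y,z).\label{eq:algebra3}
\end{align}
In particular $\phi_0=\mathrm{id}$, and $\MC_\phi=0$ if and only if $\Jac=0$.
\end{theorem}

\begin{proof}
Let $\phi$ be any form with $\phi_x(x)=x$; the form \eqref{eq:algebra1} is one. Take $\mathcal F=C^\infty(I\times\mathfrak g,\mathfrak g)$, with variables $(t,x)$, and put $T=\partial_t+x$, $\eta_y=\phi_{tx}(ty)$ and $B_y=\partial_y+\eta_y$. Pulling $\MC_\phi$ back by $(t,x)\mapsto tx$ gives
\[
 (\MC_\phi)_{tx}(x,ty)=[T,B_y]=[T,\eta_y]-y,\qquad (\MC_\phi)_{tx}(ty,tz)=[B_y,B_z].
\]
Since $[T,u]=\partial_tu+\ad_xu$, the problem $[T,u]=v$, $u|_{t=0}=0$ has the unique solution
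\begin{equation}\label{eq:solve}
 u(t,x)=\int_0^te^{(r-t)\ad_x}v(r,x)\,dr .
\end{equation}

\emph{Step 1.} By \eqref{eq:solve}, the equation $[T,B_y]=0$ means $\phi_{tx}(ty)=\int_0^te^{-r\,\ad_x}y\,dr$. This holds for all $t,x,y$ exactly when \eqref{eq:algebra1} does.

\emph{Step 2.} Lemma \ref{lem:key} and \eqref{eq:solve}, applied to $u=[B_y,B_z]$, give \eqref{eq:algebra2}. Replacing $x$ by $sx$ in \eqref{eq:algebra2}, we get $(\MC_\phi)_{sx}(y,z)=-s\,\Jac(x,y,z)\int_0^1t^2\,dt+O(s^2)$, which is \eqref{eq:algebra3}.
\end{proof}

\section{The Maurer-Cartan structure equation of a Poisson structure}
\label{sec:poisson}

Let $\{\cdot,\cdot\}$ be the bracket of an arbitrary bivector field on an open subset $\mathcal O$ of a finite dimensional vector space $V$. Regard $x\in V^*$ as a function on $\mathcal O$, and let $\varphi^t_x$ be the flow of the vector field $\{x,\cdot\}$. We consider forms $\phi$ on $V^*$ with values in functions on $\mathcal O$, where $\phi_x(y)$ is defined on the domain of $\varphi_x^{-1}$, the flow at time $-1$. Put $\MC_\phi=d\phi+\frac12\{\phi,\phi\}$. The equation $\MC_\phi=0$ is the one from which Weinstein \cite[\S9]{W} obtained local symplectic realizations.

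\begin{theorem}[{\cite[Theorems 2.4 and 2.5]{Y}}]
Theorem \ref{thm:algebra} holds for these forms, with $x,y,z\in V^*$ and with $(\varphi^t_x)^*$ in place of $e^{t\,\ad_x}$. In particular, $\MC_\phi=0$ if and only if the bivector field is Poisson.
\end{theorem}

\begin{proof}
Let $\mathcal F$ consist of the smooth functions on the open set of all $(t,x,q)\in I\times V^*\times\mathcal O$ for which $\varphi_x^{-t}(q)$ is defined, with the bracket taken in $q$. Now $[T,u]=\partial_tu+\{x,u\}$, and integration along the curves $r\mapsto(r,x,\varphi_x^{r-t}(q))$ gives \eqref{eq:solve}. The form \eqref{eq:algebra1} satisfies $\phi_x(x)=x$ because $\{x,x\}=0$, and $\varphi^t_{sx}=\varphi^{st}_x$. The previous proof used nothing else about the exponential. Finally, $\Jac$ is a derivation in each argument, so it is zero as soon as it vanishes on linear functions.
\end{proof}

\section{The Maurer-Cartan structure equation of a Lie algebroid}
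\label{sec:algebroid}

\begin{definition}
A \textbf{pre-Lie algebroid} consists of a vector bundle $\pi:A\to M$, a bundle map $\rho:A\to TM$ and a pre-Lie algebra structure on $\Gamma(A)$ such that
\[
 [\alpha,f\beta]=f[\alpha,\beta]+\rho(\alpha)(f)\,\beta,\qquad \rho[\alpha,\beta]=[\rho\alpha,\rho\beta]
\]
for all sections $\alpha,\beta$ and functions $f$. It is a \textbf{Lie algebroid} if $\Jac=0$.
\end{definition}

Let $\gamma:N\to M$ be a smooth map. A form $\Phi\in\Omega^1(N;\gamma^*A)$ is \textbf{anchored} if $\rho\circ\Phi=d\gamma$. Its \textbf{Maurer-Cartan 2-form} is then defined, using any connection $\nabla$ on $A$, by
\[
 \MC_\Phi(X,Y)=(d_{\gamma^*\nabla}\Phi)(X,Y)+[\Phi(X),\Phi(Y)]_\nabla ,
\]
where $[\alpha,\beta]_\nabla=[\alpha,\beta]-\nabla_{\rho\alpha}\beta+\nabla_{\rho\beta}\alpha$ is a tensor. Pullbacks of anchored forms are anchored, and $\MC_{f^*\Phi}=f^*\MC_\Phi$ term by term.

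From now on $N=I\times P$, with $P$ open in a finite dimensional vector space. A \textbf{family of sections} is a smooth map $(t,p,y)\mapsto\alpha^t_p(y)\in A_y$ on an open subset of $N\times M$. The families on a given open set form a pre-Lie algebra $\mathcal F$, with the bracket taken at fixed $(t,p)$. Constant vector fields on $N$ act on it by commuting derivations, so \eqref{eq:bracket} and Lemma \ref{lem:key} apply. We write $\alpha|_\gamma$ for the restriction of $\alpha$ to the graph of $\gamma$, a section of $\gamma^*A$, and say that $\alpha$ \textbf{extends} it.

Extensions always exist. Choose linear maps $\sigma_{z,y}:A_y\to A_z$, smooth in $(z,y)\in M\times M$ and equal to the identity on the diagonal; a partition of unity provides them. For $v\in A_y$ let $\sigma(v)$ be the section $z\mapsto\sigma_{z,y}v$. Then $\sigma\circ u$ extends $u\in\Gamma(\gamma^*A)$.

\begin{lemma}\label{lem:mc}
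Let $\Phi$ be anchored, let $X,Y$ be constant vector fields on $N$, and let $\alpha,\beta$ extend $\Phi(X),\Phi(Y)$. Then $\MC_\Phi(X,Y)=[X+\alpha,Y+\beta]\,|_\gamma$.
\end{lemma}

\begin{proof}
Since $d\gamma(X)=\rho\alpha|_\gamma$, the chain rule gives $(\gamma^*\nabla)_X\Phi(Y)=(X\beta+\nabla_{\rho\alpha}\beta)|_\gamma$. Subtract the same identity with the roles exchanged and add $[\alpha,\beta]_\nabla|_\gamma$. The terms containing $\nabla$ on the right cancel.
\end{proof}

The connection $\nabla$ will not appear again. Fix an $A$-connection on $A$, and let $g_a$ be the geodesic with $g_a(0)=a$, with base curve $\gamma_a$ (see the appendix). Apart from smoothness in $(t,a)$, we only use that
\begin{equation}\label{eq:geodesic}
 \rho(g_a(t))=\dot\gamma_a(t),\qquad g_{sa}(t)=s\,g_a(st).
\end{equation}
Let $A_0$ be an open neighborhood of the zero section on which geodesics exist up to time~$1$. As is implicit in \cite{Y}, its fibers are taken to be star-shaped; the largest choice of $A_0$ has this property by \eqref{eq:geodesic}. Put $\exp(a)=g_a(1)$ and $\tau=\pi\circ\exp$. An element of $\Omega^1_\pi(A_0;\tau^*A)$ is a $\tau^*A$-valued 1-form on each fiber $(A_0)_x$, depending smoothly on $x$. The notions above apply to it fiber by fiber.

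\subsection{Step 1}

We first solve the problem for arbitrary paths in place of geodesics. A \textbf{variation} is a smooth map $g:I\times P\to A$, $(t,p)\mapsto g_p(t)$, whose base map $\gamma$ satisfies $\dot\gamma_p=\rho(g_p)$ and $\gamma_p(0)=x$ for a fixed $x\in M$. A \textbf{lift} of $g$ is an anchored form $\Phi\in\Omega^1(I\times P;\gamma^*A)$ such that
\[
 \Phi(\partial_t)=g,\qquad \MC_\Phi(\partial_t,\cdot)=0,\qquad \Phi(\partial_b)|_{t=0}=0\quad\text{for all $b$ tangent to $P$}.
\]

The role of $e^{(s-t)\ad_x}$ is now played by the infinitesimal flow $\psi^{t,s}_\xi:A_{y(s)}\to A_{y(t)}$ of a time dependent section $\xi$ along an integral curve $y$ of $\rho\xi$. By its definition, recalled in the appendix, every time dependent section $u$ satisfies
\begin{equation}\label{eq:transport}
 \frac{d}{dr}\,\psi^{t,r}_\xi u^r(y(r))=\psi^{t,r}_\xi\,[T,u]^r(y(r)),\qquad T=\partial_t+\xi .
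\end{equation}

\begin{proposition}\label{prop:lift}
Every variation $g$ has exactly one lift. For any extension $\xi$ of $g$ to $I\times P\times M$, it is given by
\begin{equation}\label{eq:lift}
 \Phi_{(t,p)}(\partial_b)=\int_0^t\psi^{t,r}_{\xi_p}\,(\partial_b\xi)^r_p(\gamma_p(r))\,dr .
\end{equation}
Moreover, $\Phi(\partial_b)$ has an extension $\eta_b$ which is zero at $t=0$ and for which $T=\partial_t+\xi$ and $B_b=\partial_b+\eta_b$ satisfy $[T,B_b]=0$ on a neighborhood of the graph of $\gamma$.
\end{proposition}

\begin{proof}
Note that $\gamma_p$ is an integral curve of $\rho\xi_p$. If $\Phi$ is a lift and $\beta$ extends $\Phi(\partial_b)$, then $[T,\beta]|_\gamma=\partial_b\xi|_\gamma$ by Lemma \ref{lem:mc}. Integrating \eqref{eq:transport} gives \eqref{eq:lift}, and hence uniqueness.

For existence, use the same formula along every integral curve $y$ of $\rho\xi_p$ that starts at time $0$:
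\[
 (\eta_b)^t_p(y(t)):=\int_0^t\psi^{t,r}_{\xi_p}\,(\partial_b\xi)^r_p(y(r))\,dr .
\]
The points $(t,p,y(t))$ fill an open neighborhood of the graph of $\gamma$. There $\eta_b$ is smooth, linear in $b$ and zero at $t=0$. By \eqref{eq:transport} it satisfies $[T,\eta_b]=\partial_b\xi$, that is, $[T,B_b]=0$. Set $\Phi(\partial_t)=g$ and $\Phi(\partial_b)=\eta_b|_\gamma$. By Lemma \ref{lem:mc}, $\Phi$ is a lift provided that it is anchored.

Since $\rho$ preserves brackets, the vector fields $\widehat T=\partial_t+\rho\xi$ and $\widehat B=\partial_b+\rho\eta_b$ have Lie bracket $\rho[T,B_b]=0$. The time $t$ flow of $\widehat T$ sends $(0,p,x)$ to $(t,p,\gamma_p(t))$ for every $p$, so its differential sends the vector $(0,b,0)$ to $(0,b,\partial_b\gamma)$. The first vector is a value of $\widehat B$ and the flow preserves $\widehat B$, so the second is one too. Thus $\rho\eta_b|_\gamma=\partial_b\gamma$, and $\Phi$ is anchored.
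\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{Y}}]\label{thm:step1}
For any pre-Lie algebroid $A$ with an $A$-connection, exactly one $\phi\in\Omega^1_\pi(A_0;\tau^*A)$ satisfies
\begin{equation}\label{eq:weak}
 \rho\circ\phi=d\tau,\qquad \phi_a(a)=\exp(a),\qquad (\MC_\phi)_a(a,\cdot)=0\qquad(a\in A_0).
\end{equation}
It is the identity along the zero section, hence a pointwise isomorphism near it. Let $a\in(A_0)_x$ and $b\in A_x$, and let $\xi^t_\epsilon$ be any sections, smooth in $t\in I$ and small $\epsilon$, with $\xi^t_\epsilon(\gamma_{a+\epsilon b}(t))=g_{a+\epsilon b}(t)$. Then
\begin{equation}\label{eq:formula}
 \phi_a(b)=\int_0^1\psi^{1,t}_{\xi_0}\,\frac{d}{d\epsilon}\Big|_{\epsilon=0}\xi^t_\epsilon(\gamma_a(t))\,dt .
\end{equation}
\end{theorem}

\begin{proof}
Fix $x$ and put $U=(A_0)_x$. The geodesics form a variation on $I\times U$; let $\Phi$ be its lift. The map $m(t,a)=ta$ satisfies $dm(\partial_t)=a$ and $dm(\partial_b)=tb$, and $\exp(ta)=tg_a(t)$ by \eqref{eq:geodesic}. So if $\phi$ satisfies \eqref{eq:weak} on $U$, then $m^*\phi$ is a lift. Conversely, if $m^*\phi$ is a lift, setting $t=1$ gives \eqref{eq:weak}. Therefore \eqref{eq:weak} is equivalent to
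\begin{equation}\label{eq:descent}
 m^*\phi=\Phi .
\end{equation}
This forces $\phi$ to be the restriction of $\Phi$ to $\{1\}\times U$, which proves uniqueness.

Define $\phi$ to be that restriction. To prove \eqref{eq:descent}, pull $\Phi$ back to $I\times((0,1)\times U)$ by the two maps
\[
 (t,s,a)\mapsto(st,a),\qquad (t,s,a)\mapsto(t,sa).
\]
Both send $\{t=0\}$ into $\{t=0\}$ and $\partial_t$ to a multiple of $\partial_t$. Hence both pullbacks are lifts of the variation $sg_a(st)=g_{sa}(t)$, and so they are equal. On $\{t=1\}$ this equality is \eqref{eq:descent} over $(0,1)\times U$, and it extends to $I\times U$ by continuity.

Evaluating \eqref{eq:descent} on $\partial_t$ at $t=0$ gives $\phi_0(a)=a$. Formula \eqref{eq:lift} with $\xi^t_a=\sigma(g_a(t))$ shows that $\phi$ is smooth in $x$ as well. Finally, the pullback of $\Phi$ by $(t,\epsilon)\mapsto(t,a+\epsilon b)$ is the lift of the variation $g_{a+\epsilon b}(t)$, and \eqref{eq:lift} for this lift at $(1,0)$ is \eqref{eq:formula}.
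\end{proof}

\subsection{Step 2}

It remains to integrate the identity of Lemma \ref{lem:key}.

\begin{theorem}[{\cite[Theorem 3.5]{Y}}]\label{thm:step2}
Let $\phi$ be the solution of \eqref{eq:weak}. Let $a\in(A_0)_x$ and $b,c\in A_x$, and let $\zeta$ be any time dependent section with $\zeta^t(\gamma_a(t))=g_a(t)$ for $t\in I$. Then
\begin{align}
 (\MC_\phi)_a(b,c)&=-\int_0^1\psi^{1,t}_\zeta\,\Jac\big(\tfrac1t\exp(ta),\phi_{ta}(tb),\phi_{ta}(tc)\big)\,dt,\label{eq:integral}\\
 \Jac(a,b,c)&=-3\,\frac{d}{dt}\Big|_{t=0}\psi^{0,t}_\zeta(\MC_\phi)_{ta}(b,c).\label{eq:derivative}
\end{align}
In particular, $\MC_\phi=0$ if and only if $A$ is a Lie algebroid.
\end{theorem}

\begin{proof}
The family $\xi^t_p=\zeta^t+\sigma\big(g_p(t)-\zeta^t(\gamma_p(t))\big)$, $p\in(A_0)_x$, extends the variation of geodesics, and $\xi_a=\zeta$. Take $T,B_b,B_c$ from Proposition \ref{prop:lift} and put $u=[B_b,B_c]$. Then $u$ is zero at $t=0$, because $\eta_b$ and $\eta_c$ are. By Lemma \ref{lem:key},
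\[
 [T,u]=-\Jac(\xi,\eta_b,\eta_c),
\]
and by Lemma \ref{lem:mc} and \eqref{eq:descent}, $u^t_a(\gamma_a(t))=(\MC_\phi)_{ta}(tb,tc)$. Since $\Jac$ is a tensor, integrating \eqref{eq:transport} along $\gamma_a$ gives
\[
 (\MC_\phi)_{ta}(tb,tc)=-\int_0^t\psi^{t,r}_\zeta\,\Jac\big(g_a(r),\phi_{ra}(rb),\phi_{ra}(rc)\big)\,dr .
\]
At $t=1$ this is \eqref{eq:integral}. After applying $\psi^{0,t}_\zeta$, the integrand is $r^2\Jac(a,b,c)+O(r^3)$. Dividing by $t^2$, we obtain
\[
 \psi^{0,t}_\zeta(\MC_\phi)_{ta}(b,c)=-\tfrac t3\,\Jac(a,b,c)+O(t^2),
\]
which is \eqref{eq:derivative}. The last assertion follows from the two formulas, since $(A_0)_x$ spans $A_x$.
\end{proof}

\appendix

\section{Background on pre-Lie algebroids}

We recall three standard facts (compare \cite{CF,Y}), with enough detail to see that they do not involve the Jacobi identity.

\subsection{The Jacobiator}
By the Leibniz rule the bracket is a local operator, and
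\[
 \Jac(\alpha,\beta,f\kappa)-f\,\Jac(\alpha,\beta,\kappa)=\big(\rho[\alpha,\beta]-[\rho\alpha,\rho\beta]\big)(f)\,\kappa=0 .
\]
Being alternating, $\Jac$ is therefore a tensor.

\subsection{Geodesics}
An \textbf{$A$-connection} on $A$ is a bilinear operation $\overline\nabla_\alpha\beta$ on $\Gamma(A)$ that is $C^\infty(M)$-linear in $\alpha$ and obeys $\overline\nabla_\alpha(f\beta)=f\overline\nabla_\alpha\beta+\rho(\alpha)(f)\beta$. In a local frame, write $\overline\nabla_{e_i}e_j=\sum_k\Gamma^k_{ij}e_k$. A \textbf{geodesic} is a curve $g$ in $A$, with base curve $\gamma$, that solves
\[
 \dot\gamma=\rho(g),\qquad \dot g^k+\sum_{i,j}\Gamma^k_{ij}(\gamma)\,g^ig^j=0 .
\]
Solutions are determined by their initial values and depend smoothly on them. If $g(t)$ is a solution then so is $sg(st)$. This gives \eqref{eq:geodesic}.

\subsection{Infinitesimal Flows}
Let $\xi$ be a time dependent section and $y$ an integral curve of $\rho\xi$. For a time dependent section $u$, write $u^t(y(t))=\sum_jw^j(t)e_j(y(t))$ in a local frame. The Leibniz rule gives
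\[
 \big(\partial_tu^t+[\xi^t,u^t]\big)(y(t))=\sum_j\big(\dot w^je_j+w^j[\xi^t,e_j]\big)(y(t)).
\]
So the left side depends only on the values of $u$ along $y$, and defines a covariant derivative on $y^*A$. Its parallel transport from time $s$ to time $t$ is the \textbf{infinitesimal flow} $\psi^{t,s}_\xi$. It solves a linear ordinary differential equation, so it exists along all of $y$ and depends smoothly on the initial point and on any parameters. Equation \eqref{eq:transport} is the usual relation between a covariant derivative and its parallel transport. For time independent $u$ and $r=t$, it is the property that defines $\psi$ in \cite{CF,Y}.

\end{document}
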